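\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\newtheorem{Remark}{Remark}
\newtheorem{Definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}

\title{Fluctuations of the Matching Number of Random Graphs with Given Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the size of a maximum matching in the configuration model, assuming that the degree distribution converges together with its mean. The first-order behavior is known to be governed by the maximum of an explicit function. We prove that if this function has a single admissible maximizer, then the matching number satisfies a central limit theorem, and we give the limiting variance in closed form. The condition holds for Poisson degree distributions and for almost every distribution on a bounded range, and the graph may be supercritical. The condition cannot be dropped: there are degree sequences with only two values for which the variance is linear and the limit is not Gaussian. Under a second moment assumption, the results also hold for uniform simple graphs. To show these, we perturb a bounded number of vertices so that the matching number obeys a three-valued recursion, identify the relevant fixed point by the Gallai--Edmonds theorem, and then apply a martingale central limit theorem.
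\end{abstract}

\section{Introduction}\label{sec:intro}

The matching number $\nu(G)$ of a graph $G$ is the largest number of pairwise disjoint edges in $G$. Its behavior on sparse random graphs has been studied in several contexts, for example, the analysis of greedy algorithms \cite{KS,AFP,BF}, the rank of sparse matrices \cite{BLSrank,CEGHR}, the cavity method \cite{ZM}, and the controllability of networks \cite{LSB}. It is often convenient to work with the {\em deficiency}
\[
\df(G)=|V(G)|-2\nu(G),
\]
which counts the vertices missed by a maximum matching. In this paper $G$ is a random graph on $n$ vertices with prescribed degrees.

The first-order theory is complete. Karp and Sipser \cite{KS} found the limit of $\nu/n$ for Erd\H{o}s--R\'enyi graphs of mean degree $c$. Bordenave, Lelarge and Salez \cite{BLS} found it for every limiting degree distribution with finite mean, in terms of the maximum of an explicit function $F$. For Erd\H{o}s--R\'enyi graphs the fluctuations are also understood. The central limit theorem (CLT), asked for in \cite{AFP}, follows from \cite{Pittel} when $c<1$. It was proved by Krea\v{c}i\'c \cite{Kreacic} when $c>e$, and by Glasgow, Kwan, Sah and Sawhney \cite{GKSS} in the remaining cases. The proofs in \cite{Kreacic,GKSS} follow the Karp--Sipser leaf removal process. For prescribed degrees, Barbour and R\"ollin \cite{BR} proved a CLT for local statistics. The theorem of Athreya and Yogeshwaran \cite{AY} covers the matching number of subcritical graphs with bounded degrees, provided that its variance is linear. Recently, Jing, Lam and Sen \cite{JLS} proved a CLT for the maximum {\em weight} of a matching with exponential edge weights and bounded degrees, using decay of correlations.

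To our knowledge, the fluctuations of $\nu$ itself have remained open for supercritical degree sequences; see the account in \cite[Section 1]{JLS}. There are two obstacles. First, leaf removal does not determine $\nu$ for general degrees, since a random graph with no leaves can have linear deficiency. Second, without weights the effect of one edge on $\nu$ is not local, since it may depend on the parity of a set of linear size. In this work we prove the CLT, with an explicit variance, whenever $F$ has a single admissible maximizer (Theorem \ref{thm:clt}). We also show that the CLT for general degree sequences is false (Theorem \ref{thm:counter}).

Several techniques are needed. First, we pin and delete a bounded, random number of vertices. This changes $\df$ by $O(1)$, removes the parity effect, and makes the effects of further deletions add up. The device is a variant of the pinning lemma \cite{Montanari,CEGHR}. Its use for symmetric matrices, with perturbations of both rows and columns and several types of vertices, is due to van der Hofstad, M\"uller and Zhu \cite{HMZ1,HMZ2}, who obtained laws of large numbers for the rank. Then we show that the effect of deleting a vertex obeys the standard cavity recursion for matchings \cite{ZM,GNS}. The recursion can have several fixed points, and we must decide which one occurs for the given degree sequence, without averaging over a parameter. We do this by comparing the Gallai--Edmonds formula with the theorem of \cite{BLS}. The selected fixed point is a maximizer of $F$, and the second-order condition at a maximum gives bivariate uniqueness in the sense of Aldous and Bandyopadhyay \cite{AB}. Hence the effect of an edge is approximately local after all. Finally, we apply the martingale CLT to an edge exposure, whose increments are described by switchings as in \cite{AY}.

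The paper is arranged as follows. Section \ref{sec:prelim} introduces the model, the facts about matchings that we need, and a recursion on trees. Section \ref{sec:main} states the main results, and Section \ref{sec:proof} contains the proofs. Appendix \ref{app} verifies our hypothesis for some classes of distributions. Table \ref{tab} collects the notation.

\begin{table}[ht]
\centering
\begin{tabular}{p{2.6cm}p{11.6cm}}
\toprule
{\bf Symbol} & {\bf Description}\\
\midrule
$\pi$, $\hat\pi$, $\mu$ & Limiting degree distribution, its size-biased version, and its mean\\
$\varphi$, $\psi$ & Generating function of $\pi$, and $\psi=\varphi'/\mu$\\
$F$, $\cM$ & The function (\ref{def:F}) and its set of admissible maximizers\\
$G^*$, $G$ & Configuration multigraph and uniform simple graph\\
$\delta(H)$, $\chi_H(v)$ & Deficiency of a marked graph and status of a vertex\\
$D(H)$, $A(H)$ & Vertices of status $-1$, and their neighbors outside $D(H)$\\
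$H(\bd,\theta,\ell)$ & Perturbed configuration model with $\ell$ probes\\
$\rho$, $\hat x$, $\hat b$ & Empirical law of the reference sample, and its fractions of statuses $-1$ and $1$\\
$\approx$ & Equality in the limit $n\to\infty$ followed by $\theta\to\infty$\\
\bottomrule
\end{tabular}
\caption{Frequently used symbols}\label{tab}
\end{table}

\section{Preliminaries}\label{sec:prelim}

\subsection{Random graphs with given degrees}

Let $\bd=(d_1,\ldots,d_n)$ be a degree sequence that depends on $n$, where $n$ tends to infinity, possibly along a subsequence. Attach $d_v$ half-edges to the vertex $v$. If $\sum_v d_v=2m$ is even, a uniformly random pairing of the half-edges defines the configuration multigraph $G^*$. Loops are never used in a matching. We write $G$ for a uniformly random simple graph with degrees $\bd$.

\begin{Assumption}\label{A1}
There is a probability distribution $\pi$ on $\{0,1,\ldots\}$, with $\pi_0+\pi_1<1$ and finite mean $\mu$, such that $n^{-1}\#\{v:d_v=k\}\to\pi_k$ for all $k$ and $n^{-1}\sum_v d_v\to\mu$.
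\end{Assumption}

Assumption \ref{A1} implies $\max_v d_v=o(n)$. Put $\hat\pi_k=k\pi_k/\mu$, $\varphi(z)=\sum_k\pi_kz^k$ and $\psi(z)=\sum_k\hat\pi_kz^{k-1}$. For $x\in[0,1]$ define
\begin{equation}\label{def:F}
b(x)=1-\psi(1-x),\qquad F(x)=\varphi(1-x)+x\varphi'(1-x)+\varphi(b(x))-1.
\end{equation}
Under Assumption \ref{A1}, $G^*$ converges locally in probability to the unimodular Galton--Watson tree with degree distribution $\pi$ \cite[Chapter 4]{Hofstad}. The main theorem of \cite{BLS} therefore reads as follows.

\begin{Lemma}[\cite{BLS}]\label{lem:BLS}
Under Assumption \ref{A1}, $\E\df(G^*)/n\to\max_{[0,1]}F$.
\end{Lemma}

The set of {\em admissible maximizers} is
\[
\cM=\Big\{x\in[0,1]:\ F(x)=\max_{[0,1]}F,\ \ x+b(x)\le1\Big\}.
\]
It is compact, and Proposition \ref{prop:phase} will show that it is not empty.

\begin{Assumption}\label{A2}
The set $\cM$ consists of a single point.
\end{Assumption}

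\begin{Lemma}\label{lem:M}
(a) Let $x\in\cM$ and $b=b(x)$. Then $x<1$ and $x=\psi(b)$. If $x>0$, then $0<b<1$ and $\psi'(b)\psi'(1-x)\le1$.

(b) If $\varphi''$ is log-concave on $(0,1)$ and $\pi_0+\pi_2<1$, then $\cM$ has at most one point.

(c) For each $\Delta\ge5$, the set $\cM$ has at most one point for Lebesgue-almost every distribution $\pi$ on $\{0,\ldots,\Delta\}$.
\end{Lemma}

The proof is in Appendix \ref{app}. The log-concavity condition in (b) comes from \cite{BLSrank,BLS}. It holds for Poisson and binomial distributions and whenever all degrees are at most three.

\subsection{Matchings in marked graphs}

A {\em marked graph} $H$ is a finite multigraph with vertex set $V$, together with a set $U\subset V$ of {\em pinned} vertices. Let $\delta(H)$ be the smallest number of unpinned vertices that a matching leaves uncovered. Thus $\delta=\df$ if $U=\emptyset$. Pinning or deleting a vertex changes $\delta$ by at most $1$. Adding an edge decreases it by at most $2$ and never increases it.

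\begin{Definition}
The {\em status} of a vertex $v$ is $\chi_H(v)=\delta(H-v)-\delta(H)\in\{-1,0,1\}$. We write $D(H)$ for the set of vertices of status $-1$, and $A(H)$ for the set of vertices outside $D(H)$ that have a neighbor in $D(H)$. A set $W$ of unpinned vertices is {\em additive} if
\[
\delta(H-S)=\delta(H)+\sum_{u\in S}\chi_H(u)\qquad\text{for all }S\subset W.
\]
\end{Definition}

Pinned vertices never belong to $D(H)$. An unpinned vertex $v$ is either uncovered or matched to a neighbor, so
\begin{equation}\label{recursion}
\chi_H(v)=-\min\big(\{1\}\cup\{\chi_{H-v}(u):u\sim v,\ u\ne v\}\big).
\end{equation}
In other words, $v$ has status $-1$ if and only if all its neighbors have status $1$ in $H-v$. It has status $1$ if and only if some neighbor has status $-1$ in $H-v$.

\begin{Lemma}\label{lem:marked}
(a) Let $v\neq z$ be unpinned, and let $H^z$ be $H$ with $z$ pinned. If $\chi_{H^z}(v)\ne0$, then $\chi_H(v)=\chi_{H-z}(v)=\chi_{H^z}(v)$.

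(b) The components of the subgraph induced by $D(H)$ have odd order, and their number is $\delta(H)+|A(H)|$. In particular, $\delta(H)\le|D(H)|-|A(H)|$.

(c) Let $W$ be additive in $H$. Form $H^+$ by adding an unpinned vertex $w$ with neighborhood $W_0\subset W$. Then $(W\setminus W_0)\cup\{w\}$ is additive in $H^+$, and the vertices of $W\setminus W_0$ keep their statuses. If two vertices of $W_0$ have status $-1$ in $H$, then $w\in A(H^+)$.

(d) Let $W$ be additive in $H$. Adding disjoint edges $u_1v_1,\ldots,u_kv_k$ inside $W$ changes $\delta$ by $\sum_i\min\{0,\chi_H(u_i)+\chi_H(v_i)\}$.
\end{Lemma}

\subsection{A perturbed configuration model}\label{sec:perturbed}

Fix integers $\theta\ge2$ and $\ell\ge0$ such that $\sum_vd_v-3\theta-\ell$ is even. Here $\sum_vd_v$ is allowed to be odd. List the half-edges in uniformly random order. Leave the first $3\theta+\ell$ unpaired, and pair the others consecutively. Let $u_1,\ldots,u_{3\theta+\ell}$ be the vertices that carry the unpaired half-edges. Choose $i,j$ independently and uniformly from $\{0,\ldots,\theta-1\}$. Pin $u_1,\ldots,u_i$ and delete $u_{\theta+1},\ldots,u_{\theta+j}$. The resulting marked graph is denoted by $H(\bd,\theta,\ell)$.

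We call $u_{2\theta+1},\ldots,u_{3\theta}$ the {\em reference sample}, and we call the last $\ell$ vertices $v_k=u_{3\theta+k}$ the {\em probes}. With probability $1-o(1)$ all the $u_k$ are distinct. On the exceptional event we assign them status $0$. The {\em type} of a vertex $u$ is $\tau(u)=(d_u,\chi_H(u))$, and $\rho$ is the empirical distribution of the types in the reference sample. Put
\[
\hat x_k=\rho\{(k,-1)\},\qquad \hat b_k=\rho\{(k,1)\},\qquad \hat x=\sum_k\hat x_k,\qquad \hat b=\sum_k\hat b_k.
\]

For numbers or bounded random variables, we write $X\approx X'$ if
\[
\limsup_{n\to\infty}\E|X-X'|\le\varepsilon(\theta),\qquad\text{where }\lim_{\theta\to\infty}\varepsilon(\theta)=0.
\]
The function $\varepsilon$ may depend on $\pi$ and on fixed parameters such as $\ell$, but not otherwise on $\bd$. Consequently, such a statement holds uniformly over the sequences obtained from $\bd$ by removing boundedly many vertices of bounded degree. The symbols $\lesssim$ and $\gtrsim$ denote the one-sided versions.

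The types of the reference sample and of the probes are exchangeable. Given their multiset, the probes are a sample without replacement from $\theta+\ell$ items, whose empirical law is within $\ell/\theta$ of $\rho$ in total variation. Hence, if $f_1,\ldots,f_\ell$ are bounded and $\Psi$ is a continuous function of finitely many integrals of bounded functions against $\rho$, then
\begin{equation}\label{sampling}
\E\Big[\Psi(\rho)\prod_{k=1}^{\ell}f_k(\tau(v_k))\Big]\approx\E\Big[\Psi(\rho)\prod_{k=1}^{\ell}\int f_k\,d\rho\Big].
\end{equation}
By the law of large numbers, the fraction of the reference sample with degree $k$ is $\approx\hat\pi_k$.

\subsection{The recursion on Galton--Watson trees}

Suppose that Assumption \ref{A2} holds, and write $\cM=\{x\}$ and $b=b(x)$. Let $\lambda$ be the law on $\{-1,0,1\}$ with masses $x$, $1-x-b$ and $b$. Let $\cT$ be a Galton--Watson tree whose offspring distribution has generating function $\psi$. Give the vertices of generation $r$ independent values with law $\lambda$. Propagate these values towards the root by the rule
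\begin{equation}\label{treerule}
\text{value of a vertex}=-\min\big(\{1\}\cup\{\text{values of its children}\}\big),
\end{equation}
and call the value at the root $\chi^{(r)}$. Since $x=\psi(b)$ and $1-b=\psi(1-x)$, it has law $\lambda$. The functions
\[
\alpha_r(\cT)=\Prob(\chi^{(r)}=-1\mid\cT)-x,\qquad \beta_r(\cT)=\Prob(\chi^{(r)}=1\mid\cT)-b
\]
are centered and depend only on the first $r$ generations.

For $s\in[0,1]$, define a pair $(\cT,\cT^s)$ of copies of $\cT$ recursively. The two roots have the same number of children. Independently for each child, its two subtrees form a copy of $(\cT,\cT^s)$ with probability $s$, and they are independent otherwise. The pair is exchangeable, and $\cT^1=\cT$. Put
\[
p_r(s)=\E[\alpha_r(\cT)\alpha_r(\cT^s)],\quad q_r(s)=\E[\beta_r(\cT)\beta_r(\cT^s)],\quad c_r(s)=\E[\alpha_r(\cT)\beta_r(\cT^s)].
\]
Finally, define $\sigma^2$ by
\begin{align}\label{def:sigma}
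4\sigma^2={}&3\varphi(b)+\varphi(1-x)-\varphi(b^2)-\varphi\big((1-x)^2\big)-2\varphi\big(b(1-x)\big)\notag\\
&-\mu\big[x(1-b)(1-x+xb)+x^2b(2-b)\big].
\end{align}

\begin{Lemma}\label{lem:tree}
Under Assumption \ref{A2}, as $r\to\infty$,
\[
\varepsilon_r:=x(1-x)-p_r(1)+b(1-b)-q_r(1)\to0
\qquad\text{and}\qquad
\mu\int_0^1(p_rq_r+c_r^2)\,ds\to4\sigma^2.
\]
Moreover, $\sigma^2>0$ if $x>0$, and $\sigma^2=0$ if $x=0$.
\end{Lemma}

\section{Main Results}\label{sec:main}

\subsection{The effect of deleting a vertex}

In this subsection $H=H(\bd,\theta,\ell)$ with $\ell$ fixed, and Assumption \ref{A1} is in force. We begin with the purpose of the perturbation.

\begin{Proposition}\label{prop:add}
Fix $k$ positions in $\{2\theta+1,\ldots,3\theta+\ell\}$. The vertices at these positions form an additive set with probability at least $1-C_k/\theta-o(1)$, where $C_k$ depends only on $k$.
\end{Proposition}

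Additivity allows us to iterate (\ref{recursion}). Let $w$ be either a probe or an independent uniform vertex, and fix $r\ge1$. Call the vertices at distance less than $r$ from $w$ {\em interior}, and those at distance exactly $r$ {\em boundary} vertices. Remove the interior. The half-edges that were paired with it become unpaired, and we append them to the list of probes. Denote the resulting marked graph by $H'$, its degree sequence by $\bd'$, and the empirical law of its reference sample by $\rho'$.

\begin{Lemma}\label{lem:cavity}
Outside an event of probability $o(1)$, the $r$-neighborhood of $w$ is a tree. Conditionally on the interior, the graph $H'$ is distributed as $H(\bd',\theta,\ell')$ for the appropriate $\ell'$, up to an error $o(1)$ in total variation. Furthermore, $\|\rho-\rho'\|_{\rm TV}\approx0$. With probability $\approx1$, the status $\chi_H(w)$ is obtained by applying (\ref{treerule}) to the statuses in $H'$ of the boundary vertices.
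\end{Lemma}

The next proposition identifies the fixed point that occurs. It does not use Assumption \ref{A2}.

\begin{Proposition}\label{prop:phase}
Let $\ell\ge1$.

(a) For every $k\ge1$, we have $\hat x_k\approx\hat\pi_k\hat b^{k-1}$ and $\hat b_k\approx\hat\pi_k\big(1-(1-\hat x)^{k-1}\big)$. Consequently, $\hat x\approx\psi(\hat b)$ and $\hat b\approx b(\hat x)$.

(b) $\E|D(H)|/n\approx\E\varphi(\hat b)$.

(c) The set $\cM$ is not empty, and $\operatorname{dist}(\hat x,\cM)\approx0$.
\end{Proposition}

For a probe $v$, write $\alpha_r(v)$ and $\beta_r(v)$ for the values of $\alpha_r$ and $\beta_r$ on its $r$-neighborhood. We set both to $0$ if that neighborhood is not a tree. Together with Lemma \ref{lem:tree}, the following result says that statuses are approximately local.

\begin{Proposition}\label{prop:local}
Under Assumption \ref{A2}, for every probe $v$ and every $r\ge1$,
\[
\E\big(\one\{\chi_H(v)=-1\}-x-\alpha_r(v)\big)^2+\E\big(\one\{\chi_H(v)=1\}-b-\beta_r(v)\big)^2\approx\varepsilon_r.
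\]
\end{Proposition}

\subsection{Central limit theorem}

\begin{Theorem}\label{thm:clt}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $\sigma^2$ be given by (\ref{def:sigma}), where $\cM=\{x\}$ and $b=b(x)$. Then
\[
\frac{\nu(G^*)-\E\nu(G^*)}{\sqrt n}\Rightarrow\mathcal N(0,\sigma^2)
\qquad\text{and}\qquad
\frac{\Var\nu(G^*)}{n}\to\sigma^2.
\]
We have $\sigma^2>0$ if and only if $x>0$, and this is the case whenever $\pi_1>0$. If in addition $\sum_vd_v^2=O(n)$ and $\max_vd_v=o(\sqrt n)$, then the same statements hold for the uniform simple graph $G$.
\end{Theorem}

\begin{Remark}
The theorem does not require $x$ to be the smallest solution of $x=\psi(b(x))$, which is the solution found by leaf removal. It also allows the critical case $\psi'(b)\psi'(1-x)=1$. For $G^*$, the degree distribution may have infinite variance.
\end{Remark}

\subsection{Failure of asymptotic normality}

\begin{Theorem}\label{thm:counter}
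There are degree sequences, defined for infinitely many $n$, that take only the values $3$ and $101$, satisfy Assumption \ref{A1}, and have the following properties. The ratio $\Var\nu(G^*)/n$ has a positive finite limit, and
\[
\frac{\nu(G^*)-\E\nu(G^*)}{\sqrt{\Var\nu(G^*)}}
\]
converges in distribution to a random variable that is bounded from above. In particular, the limit is not Gaussian. The same holds for $G$.
\end{Theorem}

\begin{Remark}
Theorem \ref{thm:counter} shows that Assumption \ref{A2} cannot be removed from Theorem \ref{thm:clt}. We do not determine the possible limit laws for a general $\pi$ with $|\cM|>1$, and our method gives no rate of convergence.
\end{Remark}

\section{Proof}\label{sec:proof}

\subsection{Proof of Lemma \ref{lem:marked}}

{\bf (a)} Let $T$ be the Tutte matrix of the underlying simple graph, that is, the skew-symmetric matrix with an independent indeterminate for each edge. A set of columns of a skew-symmetric matrix is a column basis if and only if it indexes a nonsingular principal submatrix of the largest order. By Tutte's theorem \cite{LP}, these sets are the vertex sets of the maximum matchings. The vertex set of any matching is contained in that of a maximum matching. Hence the rank of a set of columns is the largest number of its vertices that a matching can cover. It follows that
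\[
K(H)=\{\xi:\ T\xi=0,\ \xi_u=0\text{ for all }u\in U\}
\]
has dimension $\delta(H)$.

For an unpinned vertex $v$, both $\delta(H^v)=\delta(H)-1$ and $\chi_H(v)=-1$ say that some optimal matching misses $v$. Therefore $D(H)$ is the union of the supports of the vectors in $K(H)$. Now $K(H^z)\subset K(H)$. Also $K(H^z)\subset K(H-z)$, because deleting the pinned vertex $z$ only removes the equation at $z$. Thus
\[
D(H^z)\subset D(H)\cap D(H-z),
\]
which is the claim for status $-1$. If $\chi_{H^z}(v)=1$, then by (\ref{recursion}) the vertex $v$ has a neighbor in $D(H^z-v)$. This neighbor lies in $D(H-v)\cap D(H-z-v)$, and (\ref{recursion}) gives the claim for status $1$.

{\bf (b)} Add a clique $Z$, joined completely to $U$, with $|Z|\ge|U|$ and $|V|+|Z|\equiv\delta(H)\pmod2$. Call the resulting unmarked graph $\Gamma$. A matching of $\Gamma$ restricts to a matching of $H$. Conversely, a matching of $H$ extends to one that covers $U$ and all but at most one vertex of $Z$. By parity, $\df(\Gamma)=\delta(H)$.

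In the same way, $\df(\Gamma-v)\in\{\delta(H-v),\delta(H-v)+1\}$ for $v\in V$, and $\df(\Gamma-z)\ge\delta(H)$ for $z\in Z$. Using parity again, we get $D(\Gamma)=D(H)$. This set is disjoint from $U$, so $A(\Gamma)=A(H)$. The claim is now the Gallai--Edmonds structure theorem \cite{LP} for $\Gamma$.

{\bf (c)} Put $a=\min(\{1\}\cup\{\chi_H(u):u\in W_0\})$. For $S\subset W\setminus W_0$, additivity gives
\[
\delta(H^+-S)=\min\Big\{\delta(H-S)+1,\ \min_{u\in W_0}\delta(H-S-u)\Big\}=\delta(H-S)+a.
\]
Also $\delta(H^+-S-w)=\delta(H-S)$. These two identities prove the first assertion, with $\chi_{H^+}(w)=-a$.

If $u,u'\in W_0$ have status $-1$, then $a=-1$, so $w\notin D(H^+)$. Matching $w$ with $u'$ gives
\[
\delta(H^+-u)\le\delta(H-u-u')=\delta(H)-2=\delta(H^+)-1.
\]
Hence $u\in D(H^+)$ and $w\in A(H^+)$.

{\bf (d)} The new value of $\delta$ is the minimum of $\delta\big(H-\bigcup_{i\in J}\{u_i,v_i\}\big)$ over $J\subset\{1,\ldots,k\}$. Additivity gives the formula. \qed

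\subsection{Proof of Lemma \ref{lem:tree}}

If $x=0$, then $b=0$, and $\alpha_r$, $\beta_r$ and $\sigma$ all vanish. Assume from now on that $x>0$.

Run (\ref{treerule}) on $\cT$ and on $\cT^s$ with independent values in generation $r$. Consider the events that both roots have value $-1$, that neither has value $1$, and that the first has value $-1$ while the second does not have value $1$. Each event requires the same condition of every child. Computing their probabilities, we find that $(p_r,q_r,c_r)$ is the $r$-th iterate, starting from $(0,0,0)$, of the map
\begin{equation}\label{map}
\begin{aligned}
p&\mapsto\psi(b^2+sq)-x^2,\\
q&\mapsto\psi\big((1-x)^2+sp\big)-(1-b)^2,\\
c&\mapsto x(1-b)-\psi\big(b(1-x)-sc\big).
\end{aligned}
\end{equation}
For $y,z\in[0,1]$ we have $\psi(yz)\ge\psi(y)\psi(z)$, since $y^k$ and $z^k$ are both nonincreasing in $k$. Hence (\ref{map}) preserves the box
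\[
0\le p\le x(1-x),\qquad0\le q\le b(1-b),\qquad-xb\le c\le0.
\]
The map is increasing in $(p,q,-c)$, so the iterates converge to a fixed point.

We claim that the fixed point in the box is unique. The three arguments of $\psi$ in (\ref{map}) are at most $b$, $1-x$ and $b$. Thus two fixed points satisfy
\[
|p-p'|\le s\psi'(b)|q-q'|,\quad|q-q'|\le s\psi'(1-x)|p-p'|,\quad|c-c'|\le s\psi'(b)|c-c'|.
\]
By Lemma \ref{lem:M}(a) we have $\psi'(b)\psi'(1-x)\le1$. Since $b\le1-x$, we also have $\psi'(b)\le1$. This proves the claim for $s<1$. If $s=1$ and $\psi$ is strictly convex, each inequality is strict unless its right side vanishes, and the claim follows again. If $\psi$ is affine, its slope is less than $1$, since otherwise $\psi(z)=z$, $F$ is constant, and $\cM=[0,1/2]$.

Write $(p,q,c)(s)$ for the fixed point. By uniqueness it is continuous on $[0,1]$. By the implicit function theorem it is smooth on $(0,1)$. Substitution shows that
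\[
(p,q,c)(1)=\big(x(1-x),\,b(1-b),\,-xb\big).
\]
Hence $\varepsilon_r\to0$. By dominated convergence, the integral in the lemma tends to $\mu\int_0^1(pq+c^2)\,ds$. This is positive, because the integrand is continuous, nonnegative, and positive at $s=1$.

To evaluate the integral, put
\begin{align*}
\Phi={}&\varphi(b^2+sq)+\varphi\big((1-x)^2+sp\big)+2\varphi\big(b(1-x)-sc\big)\\
&-\mu s\big[x^2q+(1-b)^2p+pq-2x(1-b)c+c^2\big].
\end{align*}
Since $\varphi'=\mu\psi$, the partial derivatives of $\Phi$ in $p$, $q$ and $c$ vanish at the fixed point, while $\partial_s\Phi=\mu(pq+c^2)$ there. The integral therefore equals $\Phi|_{s=1}-\Phi|_{s=0}$, which is the right side of (\ref{def:sigma}). \qed

\subsection{Proof of Proposition \ref{prop:add}}

Condition on the set of unpaired half-edges and on the pairing of the others, and assume that the vertices $u_k$ are distinct. Their order is still uniformly random. Write $H_{i,j}$ for the marked graph with given $i,j\in\{0,\ldots,\theta\}$. Let $u$ and $z$ occupy two fixed positions larger than $2\theta$, and put
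\[
a(i,j)=\Prob\big(\chi_{H_{i,j}}(u)\ne0\big).
\]
For $i,j<\theta$, symmetry shows that $(H_{i,j}^z,u)$ has the law of $(H_{i+1,j},u)$, and that $(H_{i,j}-z,u)$ has the law of $(H_{i,j+1},u)$. By Lemma \ref{lem:marked}(a),
\begin{align*}
\Prob\big(\chi_{H_{i,j}}(u)\ne\chi_{H_{i,j}^z}(u)\big)&=a(i,j)-a(i+1,j),\\
\Prob\big(\chi_{H_{i,j}-z}(u)\ne\chi_{H_{i,j}^z}(u)\big)&=a(i,j+1)-a(i+1,j).
\end{align*}
The sum of the right sides is
\[
2\,[a(i,j)-a(i+1,j)]+[a(i,j+1)-a(i,j)].
\]
Averaging over $i$ and $j$, both brackets telescope. We obtain $\Prob(\chi_{H-z}(u)\ne\chi_H(u))\le3/\theta$.

Let $W$ be the set of the $k$ given vertices, let $u,z\in W$, and let $S\subset W\setminus\{u,z\}$. Deleting $S$ has the same effect in law as replacing $j$ by $j+|S|$, unless $j+|S|\ge\theta$. Hence
\[
\Prob\big(\chi_{H-S-z}(u)\ne\chi_{H-S}(u)\big)\le(3+k)/\theta.
\]
Take a union bound over $S$, $u$ and $z$. Outside an event of probability $C_k/\theta$, we have $\chi_{H-S}(u)=\chi_H(u)$ whenever $u\in W$ and $S\subset W\setminus\{u\}$. Deleting vertices one at a time, we see that $W$ is then additive. \qed

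\subsection{Proof of Lemma \ref{lem:cavity}}

Explore the neighborhood of $w$ one half-edge at a time. Each new vertex has a degree whose law tends to $\hat\pi$, so the number of explored half-edges is tight. Since $\max_vd_v=o(n)$, with probability $1-o(1)$ the exploration closes no cycle and meets no vertex $u_k$ other than $w$.

Condition on the interior vertices, on the edges among them, and on the event that their remaining half-edges, apart from that of the probe $w$, are paired outside the interior. The partners of these half-edges, the other unpaired half-edges, and the remaining pairing are then uniformly distributed. This is the model $H(\bd',\theta,\ell')$.

By tightness we may assume that the total degree of the interior is bounded by a constant. Fix a vertex $u$ of the reference sample. By Proposition \ref{prop:add}, the boundary vertices and $u$ form an additive set in $H'$ with probability at least $1-C/\theta-o(1)$. On this event, put the interior vertices back, starting with the deepest. Apply (\ref{recursion}) and Lemma \ref{lem:marked}(c) at each step. This shows that $\chi_H(w)$ is given by (\ref{treerule}) and that $\chi_H(u)=\chi_{H'}(u)$. Averaging the last statement over $u$ gives $\|\rho-\rho'\|_{\rm TV}\approx0$. \qed

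\subsection{Proof of Proposition \ref{prop:phase}}

{\bf (a)} Let $\Psi(\rho)=\hat x_k-\hat\pi_k\hat b^{k-1}$. By (\ref{sampling}),
\[
\E[\Psi(\rho)\hat x_k]\approx\E\big[\Psi(\rho)\one\{\tau(v_1)=(k,-1)\}\big].
\]
Apply Lemma \ref{lem:cavity} with $w=v_1$ and $r=1$. If $d_{v_1}=k$, then $v_1$ has status $-1$ exactly when its $k-1$ neighbors have status $1$ in $H'$. These neighbors are probes of $H'$. We replace $\rho$ by $\rho'$, apply (\ref{sampling}) in $H'$, and change back to $\rho$. This gives
\[
\E[\Psi(\rho)\hat x_k]\approx\E\big[\Psi(\rho)\,\hat b^{k-1}\one\{d_{v_1}=k\}\big]\approx\hat\pi_k\,\E\big[\Psi(\rho)\hat b^{k-1}\big],
\]
where the last step uses (\ref{sampling}) in $H$. Hence $\E\Psi(\rho)^2\approx0$.

The proof for $\hat b_k$ is the same, since $v_1$ has status $1$ exactly when some neighbor has status $-1$ in $H'$. We may sum over $k$, because the expected fraction of the reference sample with degree above $K$ tends to $\sum_{k>K}\hat\pi_k$.

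{\bf (b)} Apply Lemma \ref{lem:cavity} with $r=1$ to a uniform vertex $w$, which is independent of $\rho$. As in (a), we get $\Prob(w\in D(H)\mid d_w=k)\approx\E\hat b^k$ whenever $\pi_k>0$. Now sum over $k$.

{\bf (c)} The neighbors of the uniform vertex $w$ form an additive set in $H'$ with probability $\approx1$. By Lemma \ref{lem:marked}(c), $w\in A(H)$ as soon as two of them have status $-1$. Thus
\[
\frac{\E|A(H)|}{n}\gtrsim\sum_k\pi_k\,\E\big[1-(1-\hat x)^k-k\hat x(1-\hat x)^{k-1}\big]=\E\big[1-\varphi(1-\hat x)-\hat x\varphi'(1-\hat x)\big].
\]
Combining this with Lemma \ref{lem:marked}(b) and with parts (a) and (b), we obtain
\[
\frac{\E\delta(H)}{n}\le\frac{\E|D(H)|-\E|A(H)|}{n}\lesssim\E F(\hat x).
\]
The graph $H$ differs from a configuration multigraph by a bounded number of edges, pins and deleted vertices. By Lemma \ref{lem:BLS}, the left side therefore tends to $\max F$. Hence $F(\hat x)\approx\max F$.

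Moreover, $\hat x+\hat b\le1$ and $\hat b\approx b(\hat x)$. So the continuous nonnegative function
\[
y\mapsto\max F-F(y)+(y+b(y)-1)_+
\]
is $\approx0$ at $\hat x$. Its zero set is $\cM$, and the claim follows by compactness. \qed

\subsection{Proof of Proposition \ref{prop:local}}

Apply Lemma \ref{lem:cavity} to $w=v$. The law of the $r$-neighborhood of $v$ tends to that of the first $r$ generations of $\cT$. Condition on the interior, and apply Proposition \ref{prop:phase} and (\ref{sampling}) to $H'$. Since $\cM=\{x\}$, the joint law of the statuses in $H'$ of the boundary vertices is at total variation distance $\approx0$ from a product of copies of $\lambda$.

It follows that the neighborhood of $v$ and $\chi_H(v)$ have, in the limit, the joint law of the first $r$ generations of $\cT$ and $\chi^{(r)}$. It remains to note that
\[
\E\big(\one\{\chi^{(r)}=-1\}-x-\alpha_r(\cT)\big)^2=x(1-x)-p_r(1),
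\]
and that the corresponding expectation for $\beta_r$ is $b(1-b)-q_r(1)$. \qed

\subsection{Proof of Theorem \ref{thm:clt}}\label{sec:proofclt}

{\bf Step 1: the increments.} This step uses only Assumption \ref{A1}. Let $\theta$ be even, and put $H=H(\bd,\theta,0)$ and $Y=\delta(H)$. There are $m'=m-3\theta/2$ pairs. Pairing the first $3\theta$ half-edges as well, and ignoring the pins and deletions, produces $G^*$. Hence
\begin{equation}\label{Ydef}
|Y-\df(G^*)|\le5\theta.
\end{equation}
Let $\cF_t$ be generated by $i$, $j$, the unpaired half-edges and the first $t$ ordered pairs. Put $\Delta_t=\E[Y\mid\cF_t]-\E[Y\mid\cF_{t-1}]$.

We resample the $t$-th pair as follows. Exchange its first entry with the entry at a uniform position at or after it in the list. Then do the same with its second entry. Given $\cF_t$, the new list has the conditional law of the original list given $\cF_{t-1}$. If $Y'$ is the new value of $Y$, then
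\begin{equation}\label{increment}
\Delta_t=\E[Y-Y'\mid\cF_t],\qquad|Y-Y'|\le6,
\end{equation}
because at most three edges are replaced.

The same argument applies to the exposure of all the pairs of $G^*$. Together with (\ref{Ydef}), it shows that $\E[Y\mid\cF_0]-\E Y=O(\theta)$. By Azuma's inequality, it also gives
\begin{equation}\label{azuma}
\Prob\big(|\df(G^*)-\E\df(G^*)|\ge z\big)\le2e^{-z^2/(72m)}.
\end{equation}

Let $E_t$ be the event that the two chosen positions lie in two different pairs after the $t$-th. It is independent of the list, and its complement has probability $O(1/(m'-t+1))$. On $E_t$, label the six half-edges involved so that the pairs $12$, $34$, $56$ are replaced by $35$, $14$, $26$, where $12$ is the $t$-th pair. Cut these three edges, and call the resulting marked graph $H_0$. Given $E_t$, it is distributed as $H(\bd,\theta,6)$ for every $t$, with the six half-edges defining the probes $v_1,\ldots,v_6$.

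For arbitrary real numbers $x'$ and $b'$, put
\[
\xi_k=\one\{\chi_{H_0}(v_k)=-1\}-x',\qquad\zeta_k=\one\{\chi_{H_0}(v_k)=1\}-b',\qquad Q_{kl}=\xi_k\zeta_l+\zeta_k\xi_l.
\]
For $y,z\in\{-1,0,1\}$ we have
\[
\min\{0,y+z\}=-\one\{y=-1\}\big(1-\one\{z=1\}\big)-\one\{z=-1\}\big(1-\one\{y=1\}\big).
\]
Thus $\min\{0,\chi_{H_0}(v_k)+\chi_{H_0}(v_l)\}-Q_{kl}$ is a function of the status of $v_k$ plus the same function of the status of $v_l$. Such terms cancel when we compare two pairings of the same six probes. By Proposition \ref{prop:add} and Lemma \ref{lem:marked}(d), with conditional probability $\approx1$ given $E_t$,
\begin{equation}\label{switch}
Y-Y'=Q_{12}+Q_{34}+Q_{56}-Q_{35}-Q_{14}-Q_{26}.
\end{equation}

{\bf Step 2: a local martingale approximation.} Take $x'=x$ and $b'=b$, and fix $r$. On $E_t$, let $Z_t$ be the right side of (\ref{switch}) with $\xi_k$ and $\zeta_k$ replaced by $\alpha_r(v_k)$ and $\beta_r(v_k)$. Put $Z_t=0$ outside $E_t$.

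Exchanging the half-edges $1,2$ with $3,5$ preserves $H_0$ and the conditional law given $\cF_{t-1}$, and it changes the sign of $Z_t$. Hence $\E[Z_t\mid\cF_{t-1}]=0$, and
\[
M=\sum_{t=1}^{m'}\E[Z_t\mid\cF_t]
\]
is the terminal value of a martingale with bounded increments. By the orthogonality of martingale increments, (\ref{increment}), (\ref{switch}) and Proposition \ref{prop:local},
\begin{equation}\label{L2}
\frac1n\,\E\big(Y-\E[Y\mid\cF_0]-M\big)^2\le\frac1n\sum_t\E(Y-Y'-Z_t)^2\lesssim C\varepsilon_r,
\end{equation}
where $C$ depends only on $\mu$.

{\bf Step 3: the conditional variances.} Let
\[
V_t=\E\big[\E[Z_t\mid\cF_t]^2\,\big|\,\cF_{t-1}\big]=\E[Z_t\tilde Z_t\mid\cF_{t-1}],
\]
where $\tilde Z_t$ is a conditionally independent copy of $Z_t$ given $\cF_t$. We claim that if $\theta$ and $r$ are fixed and $t/m\to s\in(0,1)$, then
\begin{equation}\label{Vt}
V_t\to2\big(p_r(s)q_r(s)+c_r(s)^2\big)\qquad\text{in }L^2.
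\end{equation}

Explore the $r$-neighborhoods of the probes in both copies. In the limit, each half-edge that we meet belongs to one of the first $t-1$ pairs with probability $s$, independently of the previous ones. If it does, its partner is the same in both copies. If it does not, its partners in the two copies are conditionally independent and uniform among the unexposed half-edges. In either case, the degree of a new vertex has limiting law $\hat\pi$. The number of explored half-edges is tight, and each partner is chosen from a set of size of order $n$. So no other coincidence occurs, with probability $1-o(1)$.

Consequently, the neighborhoods of $v_1$ and $v_2$ in the two copies converge to two independent copies of $(\cT,\cT^s)$. The eight neighborhoods of the other probes converge to further independent copies of $\cT$. Since $\alpha_r$ and $\beta_r$ are centered, only the terms corresponding to $Q_{12}$ contribute to the limit of $\E[Z_t\tilde Z_t]$. Hence $\E V_t$ tends to the right side of (\ref{Vt}).

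Next, $\E V_t^2$ is the expectation of the product of two copies of $Z_t\tilde Z_t$ that are conditionally independent given $\cF_{t-1}$. The same exploration shows that the two families of neighborhoods are disjoint and independent in the limit. Thus $\E V_t^2-(\E V_t)^2\to0$, which proves (\ref{Vt}).

{\bf Step 4: conclusion for $G^*$.} By (\ref{Vt}) and bounded convergence,
\[
\frac1n\sum_tV_t\to\kappa_r:=\mu\int_0^1(p_rq_r+c_r^2)\,ds\qquad\text{in }L^1.
\]
The martingale CLT \cite[Corollary 3.1]{HH} gives $M/\sqrt n\Rightarrow\mathcal N(0,\kappa_r)$, and we also have $\E M^2/n\to\kappa_r$. Now use (\ref{Ydef}) and (\ref{L2}), letting first $n\to\infty$, then $\theta\to\infty$, and finally $r\to\infty$. By Lemma \ref{lem:tree},
\[
\frac{\df(G^*)-\E\df(G^*)}{\sqrt n}\Rightarrow\mathcal N(0,4\sigma^2),\qquad\frac{\Var\df(G^*)}{n}\to4\sigma^2.
\]
Since $\nu=(n-\df)/2$, this is the assertion for $G^*$. The criterion for $\sigma^2>0$ is part of Lemma \ref{lem:tree}. If $\pi_1>0$, then $x=\psi(b)\ge\psi(0)>0$.

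{\bf Step 5: simple graphs.} Suppose that $\sum_vd_v^2=O(n)$ and $\max_vd_v=o(\sqrt n)$. By Janson \cite[Theorems 2.1 and 3.2]{Janson}, $G$ and $G^*$ can be coupled so that the number of edges in which they differ is tight. Hence $(\df(G)-\E\df(G^*))/\sqrt n$ has the same limit law as for $G^*$.

Moreover, $G$ has the law of $G^*$ conditioned to be simple, and this event has probability bounded away from zero; see \cite[Section 1]{Janson}. By (\ref{azuma}), the squares of the above variables are uniformly integrable. So their means and variances converge as well. \qed

\subsection{Proof of Theorem \ref{thm:counter}}

Let $n$ be a multiple of $4$. For $0\le h\le n/4$, consider the sequence with $h$ degrees equal to $101$ and the others equal to $3$. Let $e(h)$ be the corresponding value of $\E\df(G^*)$. The main point is the following claim.

\medskip
\noindent{\em Claim. If $h/n\to\omega$ and $e(h)\ge\sqrt n$, then $\omega>0$ and $\liminf\Var\df(G^*)/n>0$.}
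\medskip

{\bf Step 1: the set $D$ is large with positive probability.} By (\ref{azuma}), the variance of $\df(G^*)$ is $O(n)$. By Cantelli's inequality, $\Prob(\df(G^*)\ge\sqrt n/2)$ is then bounded below by a positive constant. Let $\theta$ be even, and obtain $H_0=H(\bd,\theta,6)$ from $G^*$ by cutting edges, pinning and deleting. On the above event, $\delta(H_0)\ge\sqrt n/3$ for large $n$.

Write $D=D(H_0)$ and $A=A(H_0)$, and let $K$ range over the components of $H_0[D]$. By Lemma \ref{lem:marked}(b),
\[
\sqrt n/3\le|D\cup A|\le\sum_K(|K|+1),\qquad|A|\le|D|.
\]
A singleton $K$ without loops meets at least $3$ edges of $G^*$. Any larger $K$ has at least three vertices and meets at least $3|K|/2$ edges. In both cases this is at least $\frac98(|K|+1)$. All but $O(\theta)$ of these edges belong to $H_0$. Those that do lie inside $D\cup A$ and meet only one component $K$. The number of loops has bounded mean. Hence, outside an event of probability $o(1)$, the set $D\cup A$ spans at least $1.1\,|D\cup A|$ edges of $G^*$.

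On the other hand, for $k\le n/2$, the expected number of sets of $k$ vertices that span at least $1.1k$ edges is at most
\[
\binom nk\Big(\frac{Ck}{n}\Big)^{1.1k}\le\big(C'(k/n)^{0.1}\big)^k,
\]
where $C$ and $C'$ are absolute constants. So there is an absolute constant $\gamma>0$ such that, with probability $1-o(1)$, no such set has size between $\sqrt n/3$ and $\gamma n$. Therefore $|D|\ge\gamma n/2$ with probability bounded below, and the bound does not depend on $\theta$.

By Proposition \ref{prop:phase}(a) and (b), $\E|D|/n\approx\E\varphi(b(\hat x))$. Since $\varphi(b(0))=0$, there is an $\eta>0$ such that
\begin{equation}\label{xpositive}
\Prob(\hat x\ge\eta)\gtrsim\eta.
\end{equation}
By Proposition \ref{prop:phase}(c), $\cM$ contains a positive point.

If $\omega=0$, then $\psi(z)=z^2$. The only solution of $x=\psi(b(x))$ in $(0,1)$ is then $x=(3-\sqrt5)/2$. At this point $\psi'(b)\psi'(1-x)=4(1-x)^2>1$, which contradicts Lemma \ref{lem:M}(a). Hence $\omega>0$.

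{\bf Step 2: the variance is linear.} We use the notation of Step 1 in Section \ref{sec:proofclt}, with $t\le m/2$. Let $g$ be the indicator that both ends of the $t$-th pair have degree $3$. It is $\cF_t$-measurable, so $\E[g\Delta_t]=\E[g(Y-Y')]$.

Apply (\ref{switch}) with $x'=\hat x$ and $b'=\hat b$, and then apply (\ref{sampling}). Every term other than $Q_{12}$ contains a centered factor from one of $v_3,\ldots,v_6$, and it contributes nothing. Hence, uniformly in $t$,
\[
\E[g\Delta_t]\approx2\,\E\big[(\hat x_3-\hat\pi_3\hat x)(\hat b_3-\hat\pi_3\hat b)\big].
\]
Put $f(z)=z^2-z^{100}$, so that $z^2-\psi(z)=\hat\pi_{101}f(z)$. By Proposition \ref{prop:phase}(a),
\[
\E[g\Delta_t]\approx-2\hat\pi_3^2\,\hat\pi_{101}^2\,\E\big[f(b(\hat x))\,f(1-\hat x)\big].
\]
The function $y\mapsto f(b(y))f(1-y)$ is continuous and nonnegative on $[0,1]$. By Lemma \ref{lem:M}(a), it is positive on the compact set $\cM\cap[\eta/2,1]$. Also $\hat\pi_3\hat\pi_{101}>0$, because $0<\omega\le1/4$.

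By (\ref{xpositive}) and Proposition \ref{prop:phase}(c), we can therefore fix $\theta$ and $\eta'>0$ such that $|\E[g\Delta_t]|\ge\eta'$ for all large $n$ and all $t\le m/2$. Then
\[
\Var Y\ge\sum_t\E\Delta_t^2\ge\lfloor m/2\rfloor\,\eta'^2.
\]
Together with (\ref{Ydef}), this proves the claim.

{\bf Step 3: the choice of $h$.} Two new half-edges can be inserted into a uniform pairing by changing at most three edges, using two random exchanges as in Section \ref{sec:proofclt}. Hence $|e(h+1)-e(h)|\le C$ for an absolute constant $C$.

For $h=n/4$, the expected number of vertices of degree $3$ whose neighbors all have degree $101$ is
\[
\Big(\tfrac34\big(\tfrac{101}{110}\big)^3+o(1)\Big)n>\frac n2.
\]
At most $n/4$ of them can be matched, so $e(n/4)\ge n/4$ for large $n$.

Let $h$ be the smallest integer with $e(h)\ge\sqrt n$, and pass to a subsequence along which $h/n$ converges. Assumption \ref{A1} holds along it. By the claim, $h\ge1$ for large $n$, so $e(h)\le\sqrt n+C$.

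The variables $\df(G^*)/\sqrt n$ are nonnegative. Their means tend to $1$, and their variances are bounded away from zero. By (\ref{azuma}), along a further subsequence they converge in distribution, together with their moments, to a nonnegative and nonconstant limit. Since $\nu=(n-\df)/2$, this proves the theorem for $G^*$. Step 5 of Section \ref{sec:proofclt} transfers it to $G$. \qed

\appendix
\section{Proof of Lemma \ref{lem:M}}\label{app}

Put $g(x)=\psi(1-x)$ and $R=g\circ g$, so that $R(x)=\psi(b(x))$. Since $\pi_0+\pi_1<1$, the function $\psi$ is strictly increasing and $\varphi''>0$ on $(0,1)$. For $0<x<1$,
\[
F'(x)=\varphi''(1-x)\big(R(x)-x\big),\qquad R'(x)=\psi'(b(x))\,\psi'(1-x).
\]

{\bf (a)} The point $1$ is not admissible, because $b(1)=1-\psi(0)>0$. If $0\in\cM$, then $R(0)=0$, since otherwise $F$ would be increasing near $0$. If $x\in\cM\cap(0,1)$, then $0<b(x)<1$ and $F'(x)=0$, so $R(x)=x$. The inequality $F''(x)\le0$ gives $R'(x)\le1$.

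{\bf (b)} The function $\log\psi'$ is concave and nondecreasing, and $b$ is concave. Hence $\log R'$ is a sum of two concave functions.

Suppose that $R'\equiv1$. Then both summands are affine. If $\log\psi'$ had positive slope, then $b$, and hence $\psi$, would be affine, which is a contradiction. So $\psi'$ is constant and equal to $1$, which means that $\pi_0+\pi_2=1$. This case is excluded.

By concavity and analyticity, $R'-1$ therefore has at most two zeros in $(0,1)$. So $R$ has at most three fixed points. One of them is the unique fixed point $x_0$ of $g$. The map $g$ sends the fixed points of $R$ below $x_0$ injectively to fixed points above $x_0$. Thus at most one fixed point $x_1$ lies below $x_0$. Admissibility is equivalent to $x\le x_0$, so $\cM\subset\{x_1,x_0\}$ by (a). Since $F'$ does not vanish between $x_1$ and $x_0$, at most one of them is a maximizer.

{\bf (c)} On the interior of the simplex, $F$ is smooth in $(\pi,x)$. So $\pi\mapsto\max F$ is locally Lipschitz and almost everywhere differentiable. At a point of differentiability, its gradient along the simplex equals that of $\pi\mapsto F(x)$ for every $x\in\cM$.

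We can write
\[
F(x)=\varphi(1-x)+\varphi(b)+\mu x(1-b)-1\qquad\text{at }b=b(x).
\]
For $x\in\cM$, the partial derivative of this expression in $b$ is $\mu(\psi(b)-x)=0$. Therefore the gradient determines the numbers
\[
(1-x)^k+b^k+kx(1-b),\qquad0\le k\le\Delta,
\]
up to a common additive constant. Their second differences include $x^2(1-x)^k+(1-b)^2b^k$ for $k=0,1,2,3$. These are the first four moments of the measure with mass $x^2$ at $1-x$ and mass $(1-b)^2$ at $b$, and four moments determine a measure with at most two atoms. Here $x\ge\psi(0)>0$ and $b\le1-x$, so the largest point of its support is $1-x$. Hence $x$ is determined. \qed

\end{document}
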